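\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\lann}{lann}

\begin{document}
\title{\bf A COUNTING PROOF OF THE GOLDIE CONDITIONS FOR ORE EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leroy and Matczuk proved that an Ore extension $R[x;\si,\de]$ of a
semiprime left Goldie ring $R$, with $\si$ injective, is semiprime
left Goldie and has the same left uniform dimension as $R$. We give
a short proof, starting from the definition of a Goldie ring, in
which both chain conditions follow from one count of polynomials of
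bounded degree.
\end{abstract}

\section{Introduction}

All rings in this note are associative and unital, and all modules
are left modules. We fix a ring $R$, an injective endomorphism $\si$
of $R$ and a $\si$-derivation $\de$, and write $S=R[x;\si,\de]$.
Thus $S$ is a free left $R$-module with basis $1,x,x^2,\ldots$, and
$xr=\si(r)x+\de(r)$ for $r\in R$.

Curtis \cite{Cu} showed that $S$ is a left Ore domain whenever $R$
is. When $\si$ is an automorphism and $R$ is semiprime left Goldie,
$S$ is known to be semiprime left Goldie of the same uniform
dimension (Cf. \cite{Be}, \cite{Ma}; see \cite{Sh} for ordinary
polynomial rings and \cite{Ng} for recent multivariate versions).
Leroy and Matczuk (\cite{LM}, Theorems 3.4 and 3.8) proved that
injectivity of $\si$ suffices. They extend $\si$ and $\de$ to the
classical quotient ring of $R$ by a theorem of Jategaonkar \cite{Ja},
and decompose the resulting Ore extension by the classification of
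Cauchon and Robson \cite{CR}. One of the two cases which arise is
then reduced to the automorphism case by Jordan's construction
\cite{Jo}. Related results on semiprimitivity, due to Moussavi and
Hashemi, are recalled in the introduction of \cite{BG}.

Our purpose is to prove the theorem of Leroy and Matczuk without any
of these tools, and without Goldie's theorem. The point is that a
direct sum of $m$ nonzero left ideals and a chain of left annihilators
of length $m$ both give what we call a triangular sequence of length
$m$. Multiplying such a sequence in $S$ by $1,x,\ldots,x^{N-1}$
produces a triangular sequence over $R$ of length $mN$. It lies in a
free $R$-module of rank $N+d$, where $d$ does not depend on $N$, and
this forces $m$ to be at most the uniform dimension of $R$.

Counting by degree is an old way of proving Ore and Goldie conditions
for algebras of slow growth (Cf. \cite{BK}, \cite{IS}). The closest
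argument we know is that of Lorensen and \"Oinert (\cite{LO}, Theorem
0.2(i)), who compare ranks of free modules of polynomials of bounded
degree to lift the left strong rank condition from $R$ to $S$.
Triangular sequences are what allows us to apply such a count to
arbitrary left ideals and to annihilators. The choices of elements in
Lemmas \ref{upper} and \ref{lower} are adapted from the usual proofs
of Goldie's theorem (Cf. \cite{MR}, Section 2.3). Proposition
\ref{semiprime} is Proposition 3.6 of \cite{LM}, and we prove it by
an elementwise variant of the leading coefficient argument used there.

Section 2 relates triangular sequences to the Goldie conditions.
Section 3 contains the count and the theorem. There we also recover
the equality, included in Theorem 3.4 of \cite{LM}, between the
uniform dimensions of $R$ and of its Jordan extension.

\section{Triangular Sequences}

Let $T$ be a ring. The uniform dimension $\udim M$ of a $T$-module
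$M$ is the supremum of the integers $m$ such that $M$ contains a
direct sum of $m$ nonzero submodules. We take for granted only the
following basic facts (Cf. \cite{MR}, Section 2.2). Uniform dimension
is additive on finite direct sums and does not increase on passing to
a submodule. A nonzero module of finite uniform dimension has a
uniform submodule, i.e. one of dimension $1$.

The left annihilator of $X\subseteq T$ is denoted by $\lann(X)$. The
ring $T$ is left Goldie if $\udim T$ is finite and $T$ has the ACC on
left annihilators. It is semiprime if $aTa\ne0$ for all $a\neq 0$.

We call a sequence $v_1,\ldots,v_m$ in a $T$-module {\em triangular
over $T$} if for each $i$ there is a $T$-linear map
$\varphi_i\colon Tv_1+\cdots+Tv_i\rightarrow T$ such that
$$\varphi_i(v_j)=0\ \mbox{ for } j<i\qquad\mbox{and}\qquad
\varphi_i(v_i)\ne0.$$
By a triangular sequence {\em of the ring $T$} we mean a sequence of
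elements of $T$ which is triangular over $T$.

\begin{lemma}\label{upper}
Let $T$ be a semiprime ring with the {\rm ACC} on left annihilators.
If a $T$-module $M$ contains a triangular sequence $v_1,\ldots,v_m$,
then $m\le\udim M$.
\end{lemma}
\begin{proof}
Put $M_0=0$ and $M_i=Tv_1+\cdots+Tv_i$. It suffices to find, for each
$i$, a nonzero $u\in M_i$ with $Tu\cap M_{i-1}=0$.

Among the nonzero elements of $\varphi_i(M_i)$ choose
$a=\varphi_i(w)$ with $\lann(a)$ maximal. Take $r\in T$ with
$ara\ne0$ and set $u=arw$. Then $\varphi_i(u)=ara\neq 0$, so
$\lann(ara)=\lann(a)$ by maximality. If $t\in T$ and $tu\in M_{i-1}$,
then $tara=\varphi_i(tu)=0$. Hence $ta=0$, and so $tu=0$.
\end{proof}

\begin{lemma}\label{lower}
Let $R$ be semiprime with $\udim R=n<\infty$. Then every over-ring
$T$ of $R$ has a triangular sequence of length $n$.
\end{lemma}
\begin{proof}
For $k=1,\ldots,n$ we choose $a_k,b_k\in R$ such that $Rb_k$ is
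uniform, $a_kb_k\ne0$ and $a_kb_i=0$ for $i<k$. Suppose this has been
done for all indices below $k$. The map
$$R\rightarrow Rb_1\times\cdots\times Rb_{k-1},\qquad
r\mapsto(rb_1,\ldots,rb_{k-1}),$$
is not injective, because its target has uniform dimension $k-1<n$.
Let $U$ be a uniform left ideal in its kernel. As $R$ is semiprime,
there are $a_k,b_k\in U$ with $a_kb_k\ne0$, and these have the
required properties.

Right multiplication by $b_k$ is a $T$-linear map $T\rightarrow T$
which kills $a_n,\ldots,a_{k+1}$ but not $a_k$. Thus
$a_n,\ldots,a_1$ is a triangular sequence of $T$.
\end{proof}

\begin{prop}\label{criterion}
Let $R$ be semiprime with $\udim R=n<\infty$, and let $T$ be an
over-ring of $R$ whose triangular sequences all have length at most
$n$. Then:
\begin{enumerate}
\item $T$ is left Goldie and $\udim T\le n$.
\item If $T$ is semiprime, then $\udim T=n$.
\end{enumerate}
\end{prop}
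\begin{proof}
(1) Let $I_1\oplus\cdots\oplus I_m$ be a direct sum of nonzero left
ideals of $T$, and pick $0\ne v_i\in I_i$. The projections onto the
summands show that $v_1,\ldots,v_m$ is triangular, so $m\le n$.

Let $L_0\subsetneq\cdots\subsetneq L_m$ be left annihilators in $T$,
and pick $v_i\in L_i\setminus L_{i-1}$. Since $L_{i-1}$ is a left
annihilator, there is $b_i\in T$ with $L_{i-1}b_i=0$ and
$v_ib_i\ne0$. The right multiplications by the $b_i$ show that
$v_1,\ldots,v_m$ is triangular, so again $m\le n$.

(2) By Lemma \ref{lower}, $T$ has a triangular sequence of length
$n$. By (1), Lemma \ref{upper} applies to $T$, and it gives
$n\le\udim T$.
\end{proof}

\section{Main Results}

The only property of the multiplication in $S=R[x;\si,\de]$ that we
need is the rule
$$(ax^i+\cdots)(bx^j+\cdots)=a\si^i(b)x^{i+j}+\cdots\qquad(a,b\in R),$$
where the dots stand for terms of lower degree. We start with the
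count.

\begin{prop}\label{count}
Let $R$ be semiprime left Goldie with $\udim R=n$. Then every
triangular sequence of the ring $S$ has length at most $n$.
\end{prop}
\begin{proof}
Let $f_1,\ldots,f_m$ be such a sequence, with $S$-linear maps
$\varphi_i$. Put $d=\max_i\deg f_i$, and let $c_ix^{e_i}$ be the
leading term of the nonzero polynomial $\varphi_i(f_i)$. For
$N\ge1$, consider the sequence
\begin{equation}\label{list}
f_1,\,xf_1,\ldots,x^{N-1}f_1,\quad f_2,\,xf_2,\ldots,x^{N-1}f_2,
\quad\ldots,\quad f_m,\,xf_m,\ldots,x^{N-1}f_m .
\end{equation}
We claim that it is triangular over $R$. Given its term $x^kf_i$,
define an $R$-linear map $\psi\colon Sf_1+\cdots+Sf_i\rightarrow R$ by
$$\psi(h)=\mbox{the coefficient of $x^{k+e_i}$ in $\varphi_i(h)$.}$$
If $j<i$, then $\varphi_i(x^lf_j)=0$ for all $l$. If $l<k$, then
$\varphi_i(x^lf_i)=x^l\varphi_i(f_i)$ has degree less than $k+e_i$.
So $\psi$ kills all the terms preceding $x^kf_i$. On the other hand,
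$\psi(x^kf_i)=\si^k(c_i)\ne0$, as $\si$ is injective. This proves the
claim.

The $mN$ terms of (\ref{list}) lie in the $R$-module
$R\oplus Rx\oplus\cdots\oplus Rx^{N+d-1}$, whose uniform dimension is
$n(N+d)$. Lemma \ref{upper} therefore gives
$$mN\le n(N+d).$$
Since $N$ is arbitrary, $m\le n$.
\end{proof}

\begin{prop}\label{semiprime}
Let $R$ have the {\rm ACC} on left annihilators, and let $f,g\in S$
be nonzero, with leading coefficients $a,b$. If $aRb\ne0$, then
$fSg\ne0$. In particular, if $R$ is semiprime (prime), so is $S$.
\end{prop}
\begin{proof}
Suppose that $fSg=0$, and take $r\in R$ with $arb\ne0$. For every
$k\ge\deg f$, the equation $fx^{k-\deg f}rg=0$ gives $a\si^k(rb)=0$.
Fix an integer $e>\deg f$ and set $a_i=\si^{ie}(a)$ and
$b_i=\si^{ie}(rb)$ for $i\geq 1$. Then
$$a_jb_i=\si^{je}\bigl(a\si^{(i-j)e}(rb)\bigr)=0\ \mbox{ for } j<i,
\qquad a_ib_i=\si^{ie}(arb)\ne0 .$$
Hence $a_i$ belongs to $\lann\{b_{i+1},b_{i+2},\ldots\}$ but not to
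$\lann\{b_i,b_{i+1},\ldots\}$. These left annihilators thus form an
infinite strictly ascending chain in $R$, a contradiction.
\end{proof}

\begin{theorem}[Leroy and Matczuk]\label{main}
If $R$ is semiprime left Goldie, $\si$ is an injective endomorphism
of $R$ and $\de$ is any $\si$-derivation, then $R[x;\si,\de]$ is
semiprime left Goldie and $\udim R[x;\si,\de]=\udim R$.
\end{theorem}
\begin{proof}
The ring $S$ is semiprime by Proposition \ref{semiprime}, and its
triangular sequences have length at most $\udim R$ by Proposition
\ref{count}. Apply Proposition \ref{criterion} with $T=S$.
\end{proof}

A Jordan extension of $R$ is an over-ring $A$ to which $\si$ extends
as an automorphism and which is the union of the subrings
$\si^{-k}(R)$, $k\ge0$. It was not needed above, but the statements
about it in \cite{Jo} and \cite{LM} which concern the Goldie
conditions follow from Section 2 as well.

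\begin{corollary}
A Jordan extension $A$ of a semiprime left Goldie ring $R$ is
semiprime left Goldie, and $\udim A=\udim R$.
\end{corollary}
\begin{proof}
The subrings $\si^{-k}(R)$ form an ascending chain and are isomorphic
to $R$, so their union $A$ is semiprime. Let $v_1,\ldots,v_m$ be a
triangular sequence of $A$, with maps $\varphi_i$. Choose
$B=\si^{-k}(R)$ containing all the $v_i$ and all the
$\varphi_i(v_i)$. Then $\varphi_i$ maps $Bv_1+\cdots+Bv_i$ onto
$B\varphi_i(v_i)\subseteq B$, so the sequence is triangular over $B$.
By Lemma \ref{upper}, $m\le\udim B=\udim R$. Apply Proposition
\ref{criterion} with $T=A$.
\end{proof}

The count also works for some rings which are not semiprime. The
hypotheses of Lemma \ref{upper} serve only to show that $M_{i-1}$ is
not essential in $M_i$. This holds whenever $T$ is left nonsingular,
since a singular module $M_i/M_{i-1}$ would then admit no nonzero map
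to $T$. Moreover, the proof of Proposition \ref{criterion}(1) does
not use semiprimeness. Consequently, if $R$ is any left nonsingular
ring of finite uniform dimension and $\si$ is injective, then
$R[x;\si,\de]$ is left Goldie and $\udim R[x;\si,\de]\le\udim R$.

\end{document}
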